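# Maximum Persistency by Rescaling Multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a pairwise energy and a test labeling, one can ask for the largest set of labels that may be switched to the test labeling without increasing the energy of any relaxed labeling. Shekhovtsov (2014) proved that a single linear program finds this set, because its optimal indicator variables are integer. His proof composes a fractional mapping of the local polytope with itself and passes to a limit. We give a direct proof. A linear substitution makes the multipliers of the program non-negative. A fractional solution is then rounded up by dividing each multiplier by the indicator of its label. The integrality argument uses no duality, no properties of the local polytope, no composition of mappings and no limit.

## 1. Introduction

**Energy Minimization.** Let $(\mathcal V,\mathcal E)$ be a graph in which each node $s$ has a finite non-empty label set $\mathcal L_s$. The task is to find a labeling $x\in\mathcal L=\prod_s\mathcal L_s$ of least energy
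$$
E_f(x)=f_0+\sum_{s\in\mathcal V}f_s(x_s)+\sum_{st\in\mathcal E}f_{st}(x_s,x_t),
$$
where the costs $f$ are arbitrary real numbers.

**Partial Optimality.** Although the task is NP-hard, it is often possible to discard labels while keeping some minimizer (weak persistency) or all minimizers (strong persistency). For a given tractable sufficient condition, one would like to discard as many labels as the condition permits.

**Related Work.** Persistency of linear relaxations goes back to Nemhauser and Trotter [5] for vertex packing and to Hammer *et al.* [2] for two labels. Multi-label methods include dead end elimination [1], auxiliary submodular problems [4], reduction to binary variables [3] and iterative pruning [11]. Shekhovtsov [8] expressed such methods through *relaxed improving mappings*, extending an approach from his thesis [7], whose algorithms are described in [8] as covering a narrower class of mappings. The main result of [8] reduces maximum persistency for *subset-to-one* mappings to a linear program (L1), by showing that its solution $\xi$ is integer [8, Theorem 2].

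That proof associates a linear map $P_\xi$ with a feasible $\xi$ and has four steps:

1. Show that $P_\xi$ maps the local polytope into itself, so that its powers are improving.
2. Show that $P_\xi^2=P_{\xi'}$, where $\xi'$ again satisfies the linearization constraints.
3. Identify the limit of $P_\xi^{2^n}$.
4. Recover multipliers for the limit by LP duality.

The limit can be spared, since one squaring already improves a fractional point, but the other steps then remain.

Later, [9] extended the program to higher-order energies and general polyhedral relaxations. To our knowledge, integrality is obtained there by the same composition argument. Shekhovtsov *et al.* [10] solve the strict variant of the problem by a cutting plane method, which replaces (L1) with a sequence of linear programs.

**Contribution.** We prove the integrality theorem without any of the four steps. Lemma 1 rewrites the constraints of (L1) in non-negative variables $w$. Theorem 1 then checks that
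$$
(\xi,w)\ \mapsto\ (\lceil\xi\rceil,\ w/\xi)
$$
preserves the two resulting inequalities. Farkas' lemma is used only to interpret integer feasible points as improving mappings.

The program, the plan of rounding up, the expansion of the costs around the test labeling and the $\varepsilon$-perturbation for the strict case all come from [8]. There the expansion serves to simplify the implementation after the theorem has been proved. The new step is the explicit rescaling of the multipliers. We reprove everything that we use from [8].

## 2. Background

Each edge occurs in $\mathcal E$ in one orientation, and there are no loops. We put $f_{ts}(j,i)=f_{st}(i,j)$, write $\mathcal N(s)$ for the neighbors of $s$, and use $[\![\cdot]\!]$ for the Iverson bracket. The numbers $f_0$, $f_s(i)$, $f_{st}(i,j)$ form a vector $f\in\mathbb R^{\mathcal I}$. Let $\delta(x)\in\{0,1\}^{\mathcal I}$ mark the components used by $x$, so that $E_f(x)=\langle f,\delta(x)\rangle$.

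**LP Relaxation.** The local polytope is $\Lambda=\{\mu\ge0\mid A\mu=0,\ \mu_0=1\}$, where $A\mu=0$ stands for
$$
\sum_j\mu_{st}(i,j)-\mu_s(i)=0,\qquad
\sum_i\mu_{st}(i,j)-\mu_t(j)=0,\qquad
\sum_i\mu_s(i)-\mu_0=0 .
$$
The multipliers of these equations are $\varphi_{st}(i)$, $\varphi_{ts}(j)$ and $\varphi_s$, respectively. Every $\delta(x)$ lies in $\Lambda$.

## 3. Improving Mapping

A *pixel-wise* mapping has the form $p(x)_s=p_s(x_s)$ with $p_s\colon\mathcal L_s\to\mathcal L_s$. Its linear extension $P=[p]$ is defined by
$$
(P^{\mathsf T}f)_0=f_0,\qquad (P^{\mathsf T}f)_s(i)=f_s(p_s(i)),\qquad (P^{\mathsf T}f)_{st}(i,j)=f_{st}(p_s(i),p_t(j))
$$
for all $f$. It satisfies $P\delta(x)=\delta(p(x))$.

**Definition 1** ([8])**.** A linear map $P$ is *relaxed improving*, written $P\in\mathbb W_f$, if $\langle f,P\mu\rangle\le\langle f,\mu\rangle$ for all $\mu\in\Lambda$. We write $P\in\mathbb S_f$ if, in addition, the inequality is strict whenever $P\mu\ne\mu$.

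Suppose $p$ is idempotent. If $[p]\in\mathbb W_f$, then $p$ sends any minimizer of $E_f$ to a minimizer that avoids all labels with $p_s(i)\ne i$. If $[p]\in\mathbb S_f$, every minimizer avoids them. We say that $p$ *eliminates* these labels.

**Statement 1** ([8])**.** $P\in\mathbb W_f$ iff $(I-P^{\mathsf T})f-A^{\mathsf T}\varphi\ge0$ for some $\varphi$.

*Proof.* In the cone $\{\mu\ge0\mid A\mu=0\}$, the equality $\mu_0=0$ forces $\mu=0$. Hence the cone consists of the non-negative multiples of points of $\Lambda$. By Farkas' lemma [6, §7.3], $\langle g,\mu\rangle\ge0$ on this cone iff $g-A^{\mathsf T}\varphi\ge0$ for some $\varphi$. Take $g=(I-P^{\mathsf T})f$. ∎

## 4. Maximum Improving Mapping

Fix a test labeling $y$. A *subset-to-one* mapping $p_\xi$ is given by indicators $\xi_{si}\in\{0,1\}$ with $\xi_{sy_s}=0$. In node $s$ it sends label $i$ to $y_s$ if $\xi_{si}=1$ and keeps it otherwise. For this class, problem MAX-WI asks for a mapping with $[p_\xi]\in\mathbb W_f$ that eliminates the most labels. Problem MAX-SI asks the same with $\mathbb S_f$.

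Following [8], replace each product $\xi_{si}\xi_{tj}$ in $[p_\xi]$ by a variable $\xi_{stij}$, and let $\Sigma$ be the polytope
$$
0\le\xi_{si}\le1,\qquad \xi_{sy_s}=0,\qquad
\max(0,\xi_{si}+\xi_{tj}-1)\le\xi_{stij}\le\min(\xi_{si},\xi_{tj}).
$$
Abbreviate $\eta_{stij}=\xi_{si}+\xi_{tj}-\xi_{stij}$. The upper bound on $\xi_{stij}$ then reads
$$
\eta_{stij}\ge\max(\xi_{si},\xi_{tj}).\tag{1}
$$
The linearized map $P_\xi$ is given by $(P_\xi^{\mathsf T}f)_0=f_0$ and
$$
\begin{aligned}
(P_\xi^{\mathsf T}f)_s(i)={}&\xi_{si}f_s(y_s)+(1-\xi_{si})f_s(i),\\
(P_\xi^{\mathsf T}f)_{st}(i,j)={}&\xi_{stij}f_{st}(y_s,y_t)+(\xi_{si}-\xi_{stij})f_{st}(y_s,j)\\
&+(\xi_{tj}-\xi_{stij})f_{st}(i,y_t)+(1-\eta_{stij})f_{st}(i,j).
\end{aligned}\tag{2}
$$
The linear program of [8] is
$$
\max_{\xi,\varphi}\ \sum_{s,i}\xi_{si}\qquad\text{s.t.}\qquad (I-P_\xi^{\mathsf T})f-A^{\mathsf T}\varphi\ge0,\quad \xi\in\Sigma.\tag{L1}
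$$
It has an optimal solution, since $(0,0)$ is feasible and the objective is bounded. We call $\xi$ *feasible* if $(\xi,\varphi)$ is feasible for some $\varphi$.

If $\xi\in\Sigma$ and all $\xi_{si}$ are integer, then $\xi_{stij}=\xi_{si}\xi_{tj}$ and $P_\xi=[p_\xi]$. By Statement 1, the integer feasible vectors therefore correspond exactly to the relaxed improving subset-to-one mappings.

## 5. Maximum Persistency by LP

### 5.1. Non-negative Multipliers

Expand the costs around $y$:
$$
\begin{aligned}
c_{st}(i)&=f_{st}(i,y_t)-f_{st}(y_s,y_t),\\
b_{st}(i,j)&=f_{st}(y_s,y_t)+c_{st}(i)+c_{ts}(j)-f_{st}(i,j),\\
a_s(i)&=f_s(i)-f_s(y_s)+\sum_{t\in\mathcal N(s)}c_{st}(i).
\end{aligned}
$$
Note that $c_{st}(y_s)=b_{st}(y_s,j)=b_{st}(i,y_t)=0$. The number $a_s(i)$ is the price of changing $y$ to label $i$ in node $s$ alone, and $b_{st}(i,j)$ is the discount for making two adjacent changes together. The next lemma says that each label must share out its price among its edges so that the discounts are covered.

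**Lemma 1.** A vector $\xi\in\Sigma$ is feasible iff there are numbers $w_{st}(i)\ge0$, for $s\in\mathcal V$, $t\in\mathcal N(s)$, $i\in\mathcal L_s$, such that
$$
\sum_{t\in\mathcal N(s)}w_{st}(i)\le \xi_{si}\,a_s(i)\qquad\text{for all } s,i,\tag{3a}
$$
$$
w_{st}(i)+w_{ts}(j)\ge \eta_{stij}\,b_{st}(i,j)\qquad\text{for all } st,i,j.\tag{3b}
$$

*Proof.* Substitute $f_{st}(i,j)=f_{st}(y_s,y_t)+c_{st}(i)+c_{ts}(j)-b_{st}(i,j)$ into (2). The four summands receive total weights $1$, $1-\xi_{si}$, $1-\xi_{tj}$ and $1-\eta_{stij}$. So the slack $r=(I-P_\xi^{\mathsf T})f-A^{\mathsf T}\varphi$ has components
$$
\begin{aligned}
r_0&=\textstyle\sum_s\varphi_s,\\
r_s(i)&=\textstyle\xi_{si}\big(f_s(i)-f_s(y_s)\big)+\sum_{t\in\mathcal N(s)}\varphi_{st}(i)-\varphi_s,\\
r_{st}(i,j)&=\xi_{si}c_{st}(i)+\xi_{tj}c_{ts}(j)-\eta_{stij}b_{st}(i,j)-\varphi_{st}(i)-\varphi_{ts}(j).
\end{aligned}\tag{4}
$$
Given $w$, put $\varphi_s=0$ and $\varphi_{st}(i)=\xi_{si}c_{st}(i)-w_{st}(i)$. Then $r\ge0$ is exactly (3a) and (3b).

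Conversely, let $r\ge0$. The components $r_0$, $r_s(y_s)$, $r_{st}(y_s,y_t)$, taken over all nodes and edges, sum to zero by (4). Hence each of them is zero. Put
$$
w_{st}(i)=\xi_{si}c_{st}(i)-\varphi_{st}(i)+\varphi_{st}(y_s).
$$
Then (3a) is the inequality $r_s(i)-r_s(y_s)\ge0$, and (3b) is $r_{st}(i,j)-r_{st}(y_s,y_t)\ge0$. Since $w_{ts}(y_t)=0$, inequality (3b) at $j=y_t$ gives $w_{st}(i)\ge0$. Likewise, $i=y_s$ gives $w_{ts}(j)\ge0$. ∎

### 5.2. Integrality

**Theorem 1** (Shekhovtsov [8, Theorem 2])**.** For all $f$ and $y$, every optimal solution $(\xi,\varphi)$ of (L1) has integer $\xi$. Moreover, $\xi_{si}\ge\xi'_{si}$ for every feasible $\xi'$ and all $s,i$. Hence $\xi$ is unique and $p_\xi$ solves MAX-WI over the subset-to-one mappings.

*Proof.* First let $\xi$ be any feasible vector, with $w$ as in Lemma 1. Define
$$
\xi^*_{si}=[\![\xi_{si}>0]\!],\qquad
\xi^*_{stij}=\xi^*_{si}\xi^*_{tj},\qquad
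w^*_{st}(i)=\begin{cases}w_{st}(i)/\xi_{si},&\xi_{si}>0,\\[2pt] 0,&\xi_{si}=0.\end{cases}
$$
Clearly $\xi^*\in\Sigma$, $w^*\ge0$, and $(\xi^*,w^*)$ satisfies (3a). If $\xi_{si}=0$, then (3a) and $w\ge0$ force $w_{st}(i)=0$. Thus $w_{st}(i)=\xi_{si}w^*_{st}(i)$ in all cases.

Consider (3b) for $(\xi^*,w^*)$. If $\xi_{si}=\xi_{tj}=0$, it reads $0\ge0$. Otherwise $\eta^*_{stij}=1$, while (1) gives $\eta_{stij}>0$ and
$$
\eta_{stij}\big(w^*_{st}(i)+w^*_{ts}(j)\big)\ \ge\ w_{st}(i)+w_{ts}(j)\ \ge\ \eta_{stij}\,b_{st}(i,j).
$$
Dividing by $\eta_{stij}$ gives (3b). So rounding up preserves feasibility.

Now let $\xi$ be optimal and $\xi'$ feasible. Rounding up the feasible vector $(\xi+\xi')/2$ gives a feasible vector with unary components $[\![\xi_{si}+\xi'_{si}>0]\!]\ge\xi_{si}$. By optimality, equality holds for all $s,i$. Therefore $\xi_{si}\in\{0,1\}$ and $\xi_{si}\ge\xi'_{si}$. The constraints of $\Sigma$ then force $\xi_{stij}=\xi_{si}\xi_{tj}$, so $\xi$ is integer and unique. The claim about MAX-WI follows from the correspondence at the end of §4. ∎

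Averaging and rounding up both preserve constraints of the form $\xi_{si}=\xi_{si'}$ or $\xi_{si}=0$. The proof therefore also covers the all-to-one mappings and the mappings restricted to a window that are considered in [8].

### 5.3. Consequences

**Strict Case.** Let $u\in\mathbb R^{\mathcal I}$ have $u_s(y_s)=1$ for all $s$ and zeros elsewhere.

**Corollary 1** ([8])**.** For all sufficiently small $\varepsilon>0$, program (L1) with costs $f+\varepsilon u$ solves MAX-SI for $f$ over the subset-to-one mappings.

*Proof.* Let $P=[p_\xi]$ with integer $\xi$, and put
$$
g(\mu)=\langle f,(I-P)\mu\rangle,\qquad h(\mu)=\langle u,(P-I)\mu\rangle=\sum_{s,i}\xi_{si}\mu_s(i).
$$
Then $P\in\mathbb W_{f+\varepsilon u}$ means that $g\ge\varepsilon h$ on $\Lambda$. On $\Lambda$ we have $0\le h\le|\mathcal V|$. Also, $h(\mu)=0$ iff $P\mu=\mu$: when $h(\mu)=0$, no eliminated label carries mass, and so no pair containing such a label does. Hence $P\in\mathbb W_{f+\varepsilon u}$ implies $P\in\mathbb S_f$.

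Conversely, if $P\in\mathbb S_f$, then each vertex of $\Lambda$ has either $g=h=0$ or $g>0$. For small $\varepsilon$, the inequality $g\ge\varepsilon h$ thus holds at all vertices, and hence on $\Lambda$. There are finitely many mappings, so one threshold for $\varepsilon$ serves all of them. Apply Theorem 1 to $f+\varepsilon u$. ∎

For integer costs one may take $\varepsilon=1/(|\mathcal V|\cdot|\mathcal I|!)$, which has polynomial bit length. Indeed, by Cramer's rule the coordinates of a vertex of $\Lambda$ have a common denominator at most $|\mathcal I|!$, so a positive value of $g$ at a vertex is at least $1/|\mathcal I|!$.

**Reduced Linear Program.** The integer optimum satisfies $\xi_{stij}=\min(\xi_{si},\xi_{tj})$, so imposing this equality does not change it. Constraint (3b) then becomes the two linear inequalities
$$
w_{st}(i)+w_{ts}(j)\ge\xi_{si}\,b_{st}(i,j),\qquad
w_{st}(i)+w_{ts}(j)\ge\xi_{tj}\,b_{st}(i,j)
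$$
when $b_{st}(i,j)>0$, and follows from $w\ge0$ otherwise. Pairs with $b_{st}(i,j)\le0$ thus need no constraint of their own. A related reduction of the pairwise costs, for verifying a fixed mapping, appears in [10].

## 6. Characterization

The vanishing of the slack used in Lemma 1 also gives a short proof of the component-wise characterization of $\mathbb W_f$. This result is not needed for Theorem 1.

**Statement 2** ([8, Theorem 1])**.** Let $p$ be pixel-wise and idempotent, with $P=[p]\in\mathbb W_f$. Then some reparametrization $f^\varphi=f-A^{\mathsf T}\varphi$ satisfies $P^{\mathsf T}f^\varphi\le f^\varphi$.

*Proof.* By Statement 1, $r=(I-P^{\mathsf T})f-A^{\mathsf T}\varphi\ge0$ for some $\varphi$. For every labeling $x$, both $I-P$ and $A$ annihilate $\delta(p(x))$. So $E_r(p(x))=0$, and all summands of this energy vanish. As $x$ varies, these summands run through all components of $P^{\mathsf T}r$. Hence $P^{\mathsf T}r=0$, and $P^2=P$ gives
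$$
0\le r=(I-P^{\mathsf T})r=(I-P^{\mathsf T})f^\varphi.\qquad∎
$$

## Conclusion

The integrality of (L1) comes from two facts: its multipliers can be taken non-negative, and the weight of a pair is at least the weight of either of its labels. Each label can therefore be rescaled independently, which gives explicit multipliers for the rounded solution. The rounding step never uses the lower bounds on $\xi_{stij}$, so it remains valid even when $P_\xi$ has negative entries and does not preserve $\Lambda$. Our argument covers the full setting of [8], namely pairwise energies with the local polytope. We have not treated the more general relaxations of [9].
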